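\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tn}[1]{\|#1\|_T}

\begin{document}

\title{On the inequalities of Dasbach and Mangum\\
for the Thurston norm of link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dasbach and Mangum turned Bennequin's inequality into a lower bound for
the Thurston norm of every cohomology class of a link complement. We
obtain their bound, in its strongest form, by comparing two push-offs of
the boundary of a norm minimizing surface.

In a last section we reprove their other inequality, Morton's conjecture
for closed $3$-braids, by solving two linear equations.
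\end{abstract}

Bennequin's inequality \cite{Bennequin} estimates the Euler characteristic
of a surface spanning a closed braid $L=L_1\cup\dots\cup L_r$. Such a
surface represents a single cohomology class of the complement, namely
$(1,\dots,1)$. The main theorem of Dasbach and Mangum \cite{DM} carries the
estimate over to the other classes. They attach a relative Bennequin number
$\beta_t(L_i,L)$ to each component and show that the Thurston norm satisfies
$$\sum_{i=1}^r C_i\,\beta_t(L_i,L)\le\tn{(C_1,\dots,C_r)}
\qquad\text{whenever all } C_i\ge 0 .$$
Any class can be put in this position by reorienting $L$ and braiding it
anew. In the same paper they prove, for closed $3$-braids, a bound for the
Euler characteristic in terms of the HOMFLY polynomial that had been
conjectured by Morton. We give short proofs of both results.

\begin{enumerate}
\item The proof of the main theorem in \cite{DM} first settles the classes
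with entries $0$ and $1$. It then builds two cabled braid diagrams for a
general class, and counts their crossings to find that the terms quadratic
in the $C_i$ cancel.

From \cite{DM} we keep the idea of applying Bennequin's inequality to the
boundary of a norm minimizing surface. We need neither the preliminary case,
nor the cabled diagrams, nor the crossing count. The boundary lies on tubes
around $L$, and a curve inside a tube cannot link it, because the surface
stays outside. Used once for the cores of the tubes and once for a push-off
of the boundary, this gives the Bennequin number directly as a linear
expression in the $C_i$. The sharper bound of \cite[Scholium 1.4.7]{DM}
comes out at the same time.

\item The proof of Morton's conjecture for closed $3$-braids in \cite{DM}
rests on the theorem that shortest words in the band generators give minimal
spanning surfaces, on a theorem of Scharlemann and Thompson, and on skein
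inductions with several cases. Stoimenow \cite{St3} dispensed with the
Scharlemann--Thompson theorem. His proof, which also determines the genus,
still uses the band surfaces, as well as Xu's normal form and skein
induction.

We use none of these. Either Bennequin's inequality gives the conjecture at
once, or the HOMFLY polynomial involves at most two powers of the framing
variable. In the second case one can solve for the Alexander polynomial, and
its degree gives the bound.
\end{enumerate}

The one deep result that we quote is the classical Bennequin inequality,
which is also the starting point of \cite{DM}. The tools are familiar ones.
The comparison of push-offs is the relation ``link equals twist plus
writhe'' of C\u{a}lug\u{a}reanu, White and Fuller in its simplest form.
Self-linking numbers of cables have also been computed by contact geometry,
by Baker and Etnyre \cite{BE}. Recovering the HOMFLY polynomial of a braid
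with few strands from its specializations is an idea found in Jones
\cite{Jones} and Murakami \cite{Murakami}. The identity (H2) below already
enters Stoimenow's proof, at Morton's suggestion, where it serves to compare
the degrees in the two variables.

\section{Preparing the ground}

Links and surfaces are oriented. A \emph{Seifert surface} for a link is a
compact embedded surface in $S^3$ which has the link as its boundary and has
no closed components. It may be disconnected.

\subsection{The Thurston norm}

Let $N_1,\dots,N_r$ be disjoint tubes around the components of $L$, let
$\mu_i$ be a meridian on $T_i=\partial N_i$ with $\lk(L_i,\mu_i)=1$, and let
$M$ be the complement of the open tubes. A class $C\in H^1(M;\R)$ has the
coordinates $C_i=C(\mu_i)$. Signs are chosen so that a Seifert surface for
$L$ is dual to $(1,\dots,1)$.

For a compact surface $S$, let $\chi_-(S)$ be the sum of $\max\{-\chi,0\}$
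over its components. The \emph{Thurston norm} $\tn{C}$ of an integral class
is the least value of $\chi_-$ on properly embedded surfaces dual to $C$. It
extends to a semi-norm on $H^1(M;\R)$ \cite{Thurston}. We recall a standard
normalization, which is also used in \cite{DM}, with its proof.

\begin{lemma}\label{normal}
Every integral class $C$ is dual to a surface $S$ without closed components
such that $\chi_-(S)=\tn{C}$ and the curves of $\partial S$ on each $T_i$,
if there are any, are essential and coherently oriented.
\end{lemma}

\begin{proof}
Take a minimizing surface with the fewest boundary curves. An innermost
inessential curve could be capped by a disk, and two adjacent essential
curves with opposite orientations could be joined by an annulus. Neither
move changes the class or raises $\chi_-$, so neither is possible. Closed
components miss the meridians and can be discarded.
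\end{proof}

\subsection{Bennequin numbers}

We draw closed braids around the vertical axis of $\R^3$. Thus a closed
braid $B$ crosses all the half-planes bounded by the axis, the
\emph{pages}, transversally and in the positive direction. Let $n(B)$ be
its number of strands and $w(B)$ its algebraic crossing number. If
$B^{\uparrow}$ denotes a small upward translate of $B$, that is, the
blackboard push-off, then
$$w(B)=\lk(B,B^{\uparrow}).$$
The \emph{Bennequin number} is $\beta_t(B)=w(B)-n(B)$.

\begin{theorem}[Bennequin \cite{Bennequin}]\label{bennequin}
Every Seifert surface $F$ for a closed braid $B$ satisfies
$\beta_t(B)\le-\chi(F)$.
\end{theorem}

Now let $L$ be a closed braid and $n_i=n(L_i)$. We take for $N_i$ the union
of the round disks of a fixed small radius that lie in the pages and are
centered on $L_i$. The highest points of these disks form the longitude
$\ell_i=L_i^{\uparrow}$ of $T_i$. The \emph{relative Bennequin number} of
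\cite{DM} is
$$\beta_t(L_j,L)=w(L_j)-n_j+\sum_{i\ne j}\lk(L_i,L_j)=\lk(L,\ell_j)-n_j .$$
For a class $C$ we put
$$m_i=\sum_{j=1}^r C_j\lk(L_i,\ell_j).$$
Summation over $i$ gives
\begin{equation}\label{sum}
\sum_{i=1}^r C_i\,\beta_t(L_i,L)=\sum_{i=1}^r(m_i-C_in_i).
\end{equation}

\section{Relative Bennequin numbers and the Thurston norm}

\subsection{The inequality}

\begin{theorem}[Dasbach--Mangum]\label{main}
Let $L$ be a closed braid, and let $C\in H^1(M;\R)$ have all $C_i\ge0$. Then
$$\sum_{i=1}^r C_i\,\beta_t(L_i,L)\;\le\;
\sum_{C_i>0}(m_i-C_in_i)+\sum_{C_i=0}|m_i|\;\le\;\tn{C}.$$
\end{theorem}

\begin{proof}
The first inequality is clear from (\ref{sum}). Both sides of the second are
homogeneous and continuous among classes with the same vanishing
coordinates, so we may assume that $C$ is integral and nonzero. Choose $S$
as in Lemma \ref{normal}.

By duality, the curve system $\gamma_i=\partial S\cap T_i$ has the homology
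class $C_i\ell_i+t_i\mu_i$ for some integer $t_i$. The core $L_i$ misses
$S$, so
\begin{equation}\label{core}
0=\lk(L_i,\partial S)=m_i+t_i .
\end{equation}
Write $T_i=L_i\times S^1$, where the second coordinate is the angle from the
upward direction in the page, measured in the sense of $\mu_i$. After an
isotopy of $S$, each $\gamma_i$ is linear in these coordinates. If $C_i>0$,
it then runs monotonically $C_i$ times along $L_i$. Hence
$$B=\bigcup_{C_i>0}\gamma_i$$
is a closed braid with $\sum C_in_i$ strands.

If $C_i=0$, then $\gamma_i$ consists of $|m_i|$ coherently oriented
meridians, and we cap them by disjoint meridian disks of $N_i$. This turns
$S$ into a surface $F$ with boundary $B$. A closed component of $F$ would
contain a cap, and so would have nonzero intersection number with some
$L_i$, which is impossible in $S^3$. Thus $F$ is a Seifert surface for $B$.

Let $B^{\mathrm{in}}$ be obtained by pushing $B$ slightly towards the cores
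of its tubes, within the pages. It misses $F$, so
$\lk(B,B^{\mathrm{in}})=0$. Along $\gamma_i$ the inward direction makes
$t_i$ full turns in total relative to the upward direction, and each turn
adds a positive meridian of $B$ to the push-off. Therefore
\begin{equation}\label{push}
0=\lk(B,B^{\mathrm{in}})=\lk(B,B^{\uparrow})+\sum_{C_i>0}t_i .
\end{equation}
By (\ref{core}) and (\ref{push}) we have $w(B)=\sum_{C_i>0}m_i$. Bennequin's
inequality now reads
$$\sum_{C_i>0}(m_i-C_in_i)=\beta_t(B)\le-\chi(F)
=-\chi(S)-\sum_{C_i=0}|m_i| ,$$
and $-\chi(S)\le\chi_-(S)=\tn{C}$.
\end{proof}

\begin{remark}
The braid $B$ is the cable called $L''$ in \cite{DM}, and for $C_i=0$ we
have $m_i=\sum_{j\ne i}C_j\lk(L_i,L_j)=\lk(L_i,B)$. So the middle term of
Theorem \ref{main} is exactly the bound of their Scholium 1.4.7. The
inequality between the outer terms is their Corollary 1.4.6, and for
$C_i\in\{0,1\}$ their Theorem 1.4.2. Their linearity formula, Theorem 1.4.5,
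is (\ref{sum}) combined with the value of $\beta_t(B)$ just found.
\end{remark}

\section{The HOMFLY polynomial and Morton's conjecture}

Let $P(v,z)$ be the HOMFLY polynomial, normalized by
$v^{-1}P_+-vP_-=zP_0$ and by $P=1$ for the unknot. Let $e(L)$ be the lowest
exponent of $v$ in the polynomial of $L$. Morton's conjecture for $L$ is the
assertion that
$$e(L)\le1-\chi(F)\qquad\text{for every Seifert surface $F$ of $L$.}$$
We use three classical facts.

\begin{itemize}
\item[(H1)] For a closed $n$-braid with algebraic crossing number $w$, the
exponents of $v$ in $P$ are among $w-n+1,\ w-n+3,\ \dots,\ w+n-1$
(Morton \cite{Morton}, Franks--Williams \cite{FW}).
\item[(H2)] Every link has $P(v,v^{-1}-v)=1$ \cite{LM}. Indeed, the constant
$1$ satisfies the skein relation when $z=v^{-1}-v$.
\item[(H3)] The specialization $\nabla(z)=P(1,z)\in\Z[z]$ is the
Alexander--Conway polynomial. If $\nabla\ne0$, then every Seifert surface
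$F$ is connected, and $\deg\nabla$ is at most $1-\chi(F)$, the size of its
Seifert matrix (see \cite[Chapters 6 and 8]{Lickorish}).
\end{itemize}

\subsection{Polynomials with at most two powers of $v$}

\begin{lemma}\label{two}
Suppose that a link has $P=v^e\bigl(a(z)+b(z)v^2\bigr)$ with $e\ne-1$. Then
$e\le1-\chi(F)$ for each of its Seifert surfaces $F$.
\end{lemma}

\begin{proof}
Put $z=v^{-1}-v$ and work in $\Q(v)$. The substitution $v\mapsto-v^{-1}$
fixes $z$, so (H2) gives two equations,
$$a+bv^{2}=v^{-e},\qquad a+bv^{-2}=(-v)^{e}.$$
Multiply the first by $v^{-1}$ and the second by $v$, and add. Since
$a+b=\nabla$, we get
$$(v+v^{-1})\,\nabla(v^{-1}-v)=v^{-e-1}+(-1)^ev^{e+1}.$$
As $e\ne-1$, the right side is nonzero and its highest exponent is $|e+1|$.
Thus $\nabla\ne0$, and $e\le|e+1|-1=\deg\nabla\le1-\chi(F)$ by (H3).
\end{proof}

\subsection{Closed $3$-braids}

\begin{theorem}[Dasbach--Mangum]\label{three}
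Every Seifert surface $F$ for a closed $3$-braid $L$ satisfies
$e(L)\le1-\chi(F)$.
\end{theorem}

\begin{proof}
Let $w=w(L)$ and $e=e(L)$. By (H1), only the exponents $w-2$, $w$ and $w+2$
can occur in $P$. If $e=w-2$, the claim is Bennequin's inequality. Otherwise
$P$ has the form $v^e(a+bv^2)$, and Lemma \ref{two} applies unless $e=-1$.
In that last case $w$ is odd, so the permutation of the braid is a
transposition and $L$ has two components. Hence $\chi(F)\le2$, which is the
claim.
\end{proof}

By (H1), Theorem \ref{three} in turn implies Bennequin's inequality for
three strands. The argument shows how little more it contains.

\begin{remark}
For a closed $n$-braid with $n\ge4$ the same proof gives
$$e(L)\le 2n-5-\chi(F).$$
If $e\le w+n-5$, this follows from Bennequin's inequality. Otherwise Lemma
\ref{two} applies, or else $e=-1$ and $\chi(F)\le n$ suffices. For $n=4$ the
bound $3-\chi(F)$ cannot be improved. Stoimenow \cite{St4} found $4$-braid
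knots for which Morton's conjecture fails, and they attain it, because $e$
and $1-\chi(F)$ are both even for a knot.
\end{remark}

\end{document}
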